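\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{AI}{AI disclosure}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cHom}{\mathcal H\!om}
\newcommand{\piN}{\pi_1^{\mathrm N}}
\newcommand{\pet}{\pi_1^{\mathrm{\acute et}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
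\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of finiteness for fundamental group schemes]
{A short proof of finiteness for fundamental group schemes
of globally $F$-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vial proved that the regular locus of a globally $F$-regular projective variety has a
finite linearly reductive Nori fundamental group scheme. We give a short proof.
Linear reductivity is read off from one splitting. Finiteness follows from
Castelnuovo--Mumford regularity and a rank count for a fixed power of Frobenius, and
needs neither cones nor the $F$-signature. We also recover Vial's numerical bound on the
order, and his stabilization theorem for towers.
\end{abstract}

\maketitle

\section{Introduction}

The smooth locus of a complex log Fano variety has finite fundamental group. This is due
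to Xu \cite{Xu} for the \'etale fundamental group and to Braun \cite{Braun} for the
topological one. Over a field $k$ of characteristic $p>0$, the corresponding varieties
are the globally $F$-regular ones \cite{SS}. Carvajal-Rojas--Schwede--Tucker
\cite[Cor.~5.7]{CST} derived the analogue of Xu's theorem from the behavior of the
$F$-signature under finite covers, and Jovinelly--Lehmann--Riedl \cite{JLR} recently gave
another proof through very free curves.

These results say nothing about torsors under infinitesimal group schemes, which are
recorded by Nori's fundamental group scheme $\piN$ \cite{Nori}. Building on work of
Carvajal-Rojas \cite{CR} and Krah--Vial \cite{KV}, Vial obtained the following theorem.
An open subset is called \emph{big} if it contains all points of codimension at most one.

\begin{thmintro}[{\cite[Thms.~A \& 8.2]{Vial}}]\label{thm:A}
Let $U$ be a big open subset, for instance the regular locus, of a globally $F$-regular
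projective $k$-variety $X$, and let $x\in U(k)$.
\begin{enumerate}
\item The group scheme $\piN(U,x)$ is finite and linearly reductive.
\item If $s$ is the $F$-signature at the vertex of the section ring of an ample
invertible sheaf on $X_{\bar k}$, then $|\piN(U,x)|\cdot s\le1$.
\end{enumerate}
\end{thmintro}

The proof in \cite{Vial} builds a trace map out of the integrals of a finite group scheme,
and obtains linear reductivity from Maschke's theorem or, alternatively, by d\'evissage.
For finiteness, it lifts global $F$-regularity to the covers, passes to completed cones
over $\bar k$, and invokes three theorems on the $F$-signature: its existence
\cite{Tucker}, its positivity \cite{AL}, and its transformation rule
\cite[Thm.~4.8]{CR}. We know of no other proof.

The aim of this note is to prove (i) without these tools. The argument takes place
on~$X$. Apart from generalities on torsors and reflexive sheaves, it uses Serre vanishing
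and Mumford's regularity lemma. It is organized around the following notion.

\begin{definition}
A coherent commutative algebra $\cB$ on a Noetherian scheme $X$ is \emph{crepant} if
$H^0(X,\cB)=H^0(X,\cO_X)$ and there is an $\cO_X$-linear map $T\colon\cB\to\cO_X$ with
$T(1)=1$ such that
\[
\cB\longrightarrow\cB^\vee=\cHom_{\cO_X}(\cB,\cO_X),\qquad b\longmapsto T(b\,\cdot\,),
\]
is an isomorphism.
\end{definition}

A finite quotient $G$ of $\piN(U,x)$ gives an algebra $\cB$ of rank $|G|$ on $X$, and
global $F$-regularity gives a retraction $T\colon\cB\to\cO_X$. The pullback of $T$ to the
$G$-torsor is constant, because the torsor has only constant functions. It is therefore an
invariant mean on $G$. This shows at once that $G$ is linearly reductive and that $\cB$ is
crepant (Proposition~\ref{prop:torsor}). Finiteness then comes from an explicit bound.

\begin{thmintro}\label{thm:B}
Let $X$ be a globally $F$-regular projective variety of dimension $n$ with
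$H^0(X,\cO_X)=k$, and let $\cO_X(1)$ be very ample. There is an integer $e\ge1$ such that
$\cO_X\to F^e_*\cO_X(D)$ splits for all $D\in|\cO_X(2n+2)|$. For any such $e$, every
crepant $\cO_X$-algebra $\cB$ satisfies
\[
\rk\cB\ \le\ h^0\bigl(X,\cB(n+1)\bigr)\ \le\ p^{en}.
\]
\end{thmintro}

The point is that $\cB(n+1)$ is globally generated, whatever $\cB$ is. By self-duality,
each of its nonzero sections can then be mapped to a nonzero element of the fixed space
$H^0(X,\cO_X(2n+2))$. So a single power of Frobenius splits all these sections, for all
$\cB$ at once, and a comparison of ranks limits how many independent ones there can be.

Theorem~\ref{thm:A}(i) is proved in \S\S\ref{sec:prelim}--\ref{sec:nori}, and the
numerical supplement (ii) in \S\ref{sec:signature}. The last section is not needed for
Theorem~\ref{thm:A}. It shows that the same bound yields the stabilization of towers
\cite[Thm.~C]{Vial}, including in mixed characteristic, by passing to the generic fiber.

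Several ideas are borrowed. The closest precedent for Theorem~\ref{thm:B} is Polstra's
proof \cite{Polstra} that the class group of a strongly $F$-regular local ring has finite
torsion. He also fixes one power of Frobenius and compares ranks, with uniformity coming
from maximal Cohen--Macaulay modules. Lifting splittings through a generator of
$\cB^\vee$ is the mechanism behind \cite{CST}, \cite{CR} and \cite[Lem.~5.3]{KV}. The
spaces of non-split sections are those used by Pande \cite{Pande} to study the Frobenius
$\alpha$-invariant. Our contributions are the uniform generation argument for
Theorem~\ref{thm:B}, the direct proof of Proposition~\ref{prop:torsor}, and the reduction
of towers to the generic fiber. Further attributions accompany the statements.

\begin{conventions}
The field $k$ has characteristic $p>0$ and need not be perfect. Varieties are integral,
$F$ is the absolute Frobenius, and $\rk$ is the generic rank. Group schemes act on torsors
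from the right. A finite locally free group scheme $G$ over a ring, with coordinate ring
$\cO(G)$, is \emph{linearly reductive} if $W\mapsto W^G$ is exact on representations.
\end{conventions}

\begin{AI}
This note was written by Claude, an AI system.
\end{AI}

\section{Preliminaries}\label{sec:prelim}

\subsection{Split sections}
We call a global section $f$ of an $\cO_X$-module $\cN$ \emph{split} if $\phi(f)=1$ for
some $\cO_X$-linear map $\phi\colon\cN\to\cO_X$. In characteristic $p$, we call it
\emph{$e$-split} if it is split as a section of $F^e_*\cN$. If an $\cO_X$-linear map sends
$f$ to an $e$-split section, then $f$ is $e$-split.

An $F$-finite normal integral Noetherian scheme $X$ is \emph{globally $F$-regular} if, for
each effective Weil divisor $D$, the canonical section of $\cO_X(D)$ is $e$-split for some
$e\ge1$. The same then holds for each nonzero section of an invertible sheaf. The case
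$D=0$ provides a map $\sigma\colon F_*\cO_X\to\cO_X$ with $\sigma(1)=1$. Replacing $\phi$
by $\sigma\circ F_*\phi$ shows that $e$-split sections are $(e+1)$-split.

The first lemma is the well-known splinter property, cf.\ \cite[Lem.~6.14]{BMP}.

\begin{lemma}\label{lem:retraction}
Let $X$ be globally $F$-regular and projective over a Noetherian ring, and let $\cB$ be a
coherent commutative $\cO_X$-algebra of positive rank. Then there is an $\cO_X$-linear map
$T\colon\cB\to\cO_X$ with $T(1)=1$.
\end{lemma}
\begin{proof}
For $m\gg0$ the sheaf $\cB^\vee(m)$ is globally generated, so some map
$u\colon\cB\to\cO_X(m)$ has $u(1)\ne0$. Choose $\phi\colon F^e_*(\cO_X(m))\to\cO_X$ with
$\phi(u(1))=1$, and set $T(b)=\phi(u(b^{p^e}))$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\cN$ be a coherent sheaf on a projective variety $X$ with $H^0(X,\cO_X)=k$.
\begin{enumerate}
\item If all nonzero global sections of $\cN$ are split, then every linear form on
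$H^0(X,\cN)$ is induced by a map $\cN\to\cO_X$.
\item If $X$ is globally $F$-regular and $\cN$ is invertible, then there is one $e$ for
which all nonzero global sections of $\cN$ are $e$-split.
\end{enumerate}
\end{lemma}
\begin{proof}
As $H^0(X,\cO_X)$ is a field, a section fails to be split exactly when every map to
$\cO_X$ kills it. In (i), the induced forms thus make up a subspace of the dual of
$H^0(X,\cN)$ with zero annihilator, which must be the whole dual. In (ii), the sections
that are not $e$-split thus form an additive group $I_e$. It is stable under automorphisms
of $\cN$, so it is a $k$-subspace. The descending chain $I_1\supseteq I_2\supseteq\cdots$
of finite-dimensional spaces has zero intersection, so $I_e=0$ for some $e$.
\end{proof}

\subsection{Lifting maps to a crepant algebra}

\begin{lemma}\label{lem:lift}
Let $\cB$ be a crepant $\cO_X$-algebra and let $\cN$ be a $\cB$-module. Composition with
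$T$ is an isomorphism $\cHom_\cB(\cN,\cB)\to\cHom_{\cO_X}(\cN,\cO_X)$. In particular, every
$\cO_X$-linear map $\cN\to\cO_X$ agrees on global sections with a $\cB$-linear map
$\cN\to\cB$.
\end{lemma}
\begin{proof}
The first claim is the adjunction $\cHom_\cB(\cN,\cB^\vee)=\cHom_{\cO_X}(\cN,\cO_X)$. The
second follows because $T$ is the identity on $H^0(X,\cB)=H^0(X,\cO_X)$.
\end{proof}

\section{Retractions and linear reductivity}\label{sec:torsor}

The conclusions of the next proposition are obtained in \cite[Lem.~4.2 \& Thm.~5.2]{Vial}
from the theory of integrals \cite{LS}, following \cite[\S3]{CR}. We go in the opposite
direction and extract the integral from the retraction. A related correspondence, between
equivariant splittings and total integrals, is recalled in \cite[Rmk.~2.7]{Vial2}.

\begin{proposition}\label{prop:torsor}
Let $G$ be a finite locally free group scheme over a ring $R$, and let $\pi\colon V\to U$
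be a $G$-torsor with $H^0(V,\cO_V)=R$. Let $T\colon\pi_*\cO_V\to\cO_U$ be an $\cO_U$-linear
map with $T(1)=1$. Then $G$ is linearly reductive, and the pairing $(a,b)\mapsto T(ab)$ on
$\pi_*\cO_V$ is perfect.
\end{proposition}
\begin{proof}
Let $S$ be an $R$-scheme. A point $v\in V(S)$ identifies $G\times_RS$ with $V\times_US$ by
$g\mapsto vg$, and so turns the pullback of $T$ into a linear form $\lambda_v$ on
$\cO_S\otimes_R\cO(G)$. Replacing $v$ by $vh$, with $h\in G(S)$, changes the identification
by a left translation. Hence
\begin{equation}\label{eq:invariance}
\lambda_{vh}\bigl(g\mapsto f(hg)\bigr)=\lambda_v(f)\qquad\text{for } f\in\cO(G).
\end{equation}
For the universal point $v=\mathrm{id}_V$, the form $\lambda_v$ lies in
$H^0(V,\cO_V)\otimes_R\cO(G)^\vee=\cO(G)^\vee$. So all the $\lambda_v$ are base changes of
one form $\lambda\colon\cO(G)\to R$, and $\lambda(1)=1$. For the universal point $(v,h)$ of
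$S=V\times_RG$, equation \eqref{eq:invariance} is an identity in $H^0(S,\cO_S)=\cO(G)$. It
says that $\lambda$ is invariant under left translations.

For a representation $W$ of $G$, the average $w\mapsto\lambda(g\mapsto gw)$ is therefore a
projection of $W$ onto $W^G$, natural in $W$. Thus $G$ is linearly reductive.

After the faithfully flat pullback to $V$, the pairing $T(ab)$ becomes $\lambda(ab)$. It
suffices to show that the latter is nondegenerate on $\cO(G)\otimes_R\kappa$ for every
algebraically closed field $\kappa$ over $R$. Its radical is an ideal which is stable under
left translations and does not contain $1$. This ideal defines a nonempty
translation-stable closed subscheme of $G_\kappa$. Such a subscheme is all of $G_\kappa$,
so the radical is zero.
\end{proof}

\section{The rank of a crepant algebra}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The condition on $e$ says that all nonzero sections of $\cO_X(2n+2)$ are $e$-split. Such an
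$e$ exists by Lemma~\ref{lem:linear}(ii). If $\cN$ is a $\cB$-module, we make $F^r_*\cN$ a
$\cB$-module by letting $b$ act as $b^{p^r}$. This extends its $\cO_X$-module structure.

\emph{Step 1: $\cB(n+1)$ is globally generated.}
The section $1$ of $\cB$ is $r$-split for every $r\ge1$, since $T$ sends it to the section
$1$ of $\cO_X$. By Lemma~\ref{lem:lift}, there is a $\cB$-linear map $F^r_*\cB\to\cB$
sending $1$ to $1$. So $\cB$ is a direct summand of $F^r_*\cB$. As in \cite{MR}, the
projection formula gives injections
\[
H^i(X,\cB(m))\hookrightarrow H^i(X,\cB(p^rm)),
\]
and Serre vanishing shows that $H^i(X,\cB(m))=0$ for all $i,m>0$. As $\dim X=n$, we get
$H^i(X,\cB(n+1-i))=0$ for all $i>0$. By Mumford's lemma \cite[Thm.~1.8.5]{Laz}, this
vanishing implies that $\cB(n+1)$ is globally generated. In particular,
$\rk\cB\le h^0(X,\cB(n+1))$.

\emph{Step 2: every nonzero global section $f$ of $\cB(n+1)$ is $e$-split.}
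Since $\cB\to\cB^\vee$ is injective, the map $T(f\,\cdot\,)\colon\cB(n+1)\to\cO_X(2n+2)$ is
nonzero. By Step~1, there is a global section $g$ of $\cB(n+1)$ with $T(fg)\ne0$. The
$\cO_X$-linear map $T(g\,\cdot\,)$ sends $f$ to $T(fg)$, which is $e$-split by the choice
of $e$.

\emph{Step 3: comparison of ranks.}
Let $\cN=F^e_*(\cB(n+1))$, and let $f_1,\dots,f_t$ be a $k$-basis of $H^0(X,\cN)$. By
Step~2 and Lemma~\ref{lem:linear}(i), the dual basis is induced by maps $\cN\to\cO_X$. By
Lemma~\ref{lem:lift}, it is also induced by $\cB$-linear maps $\cN\to\cB$. Together these
give a $\cB$-linear map $\cN\to\cB^{\oplus t}$. It sends the $f_i$ to the standard basis,
so it is surjective, and $t\cdot\rk\cB\le\rk\cN$.

Put $\delta=[k:k^{p^e}]$, which is finite because $X$ is $F$-finite. Then
$t=\delta\,h^0(X,\cB(n+1))$. Also $\rk\cN=\delta p^{en}\rk\cB$, because $F^e\colon X\to X$
has degree $\delta p^{en}$. Hence $h^0(X,\cB(n+1))\le p^{en}$.
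\end{proof}

\section{The Nori fundamental group scheme}\label{sec:nori}

Let $U$ be a variety and let $x\in U(k)$. By \cite[Ch.~II, Prop.~2]{Nori}, there is a
profinite $k$-group scheme $\piN(U,x)$ whose homomorphisms to a finite $k$-group scheme $G$
correspond, naturally in $G$, to isomorphism classes of $G$-torsors $V\to U$ with a point
$v\in V(k)$ above $x$. The next lemma is known; see \cite[Ch.~II, Prop.~3]{Nori} for the
proper case and \cite[Lem.~8.1]{Vial} for big opens. We include a proof.

\begin{lemma}\label{lem:nori}
Assume that $H^0(U,\cO_U)=k$. If the pointed torsor $\pi\colon V\to U$ corresponds to a
finite quotient $G$ of $\piN(U,x)$, then $H^0(V,\cO_V)=k$.
\end{lemma}
\begin{proof}
Let $\Lambda=H^0(V,\cO_V)$, and let $J$ be the kernel of the restriction
$\Lambda\to\cO(G)$ to the fiber $vG$. The characteristic polynomial of $f\in J$ on
$\pi_*\cO_V$ has coefficients in $H^0(U,\cO_U)=k$, so it can be computed at $x$. Hence $f$
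is nilpotent. The $G$-stable ideal $J\cO_V$ therefore descends to a nil ideal of $\cO_U$.
As $U$ is reduced, $J=0$.

So $Z=\Spec\Lambda$ is a finite $G$-scheme. Let $z\in Z(k)$ be the image of $v$, and let
$H$ be its stabilizer. The orbit $H\backslash G$ of $z$ is a closed subscheme of $Z$, and it
equals $Z$ because $\Lambda\to\cO(G)$ is injective. The fiber over $z$ of the equivariant
map $V\to H\backslash G$ is then a pointed $H$-torsor which induces $V$. So
$\piN(U,x)\to G$ factors through $H$. Hence $H=G$ and $\Lambda=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Since $X$ is normal and projective and has a rational point, we have
$H^0(U,\cO_U)=H^0(X,\cO_X)=k$. Fix $n$ and $e$ as in Theorem~\ref{thm:B}. Let $G$ be a
finite quotient of $\piN(U,x)$, with torsor $\pi\colon V\to U$, and let $j\colon U\to X$ be
the inclusion. As $U$ is big in the normal variety $X$, the algebra $\cB=j_*\pi_*\cO_V$ is
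coherent and reflexive. It has rank $|G|$, and $H^0(X,\cB)=k$ by Lemma~\ref{lem:nori}.

Lemma~\ref{lem:retraction} gives $T\colon\cB\to\cO_X$ with $T(1)=1$. By
Proposition~\ref{prop:torsor}, $G$ is linearly reductive and $\cB\to\cB^\vee$ is an
isomorphism over $U$. By reflexivity it is an isomorphism over $X$. So $\cB$ is crepant,
and Theorem~\ref{thm:B} gives
\begin{equation}\label{eq:bound}
|G|\le p^{en}.
\end{equation}
The coordinate ring of $\piN(U,x)$ is the filtered union of the rings $\cO(G)$, whose
dimensions are bounded by \eqref{eq:bound}. It therefore equals one of them.
\end{proof}

\section{Comparison with the \texorpdfstring{$F$}{F}-signature}\label{sec:signature}

Let $R$ be an $F$-finite Noetherian local domain with maximal ideal $\mathfrak m$ and
perfect residue field $\kappa$. (Only $R=\bar k$ is needed for Theorem~\ref{thm:A}.) Let
$X$ be an integral scheme, projective over $R=H^0(X,\cO_X)$, with generic fiber of positive
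dimension. For an ample invertible sheaf $\cL$, set
\[
A=\bigoplus_{m\ge0}H^0(X,\cL^m),\qquad M=\mathfrak m+A_+,\qquad d=\dim A_M .
\]
The $A_M$-module $F^e_*A_M$ has rank $p^{ed}$. If $a_e$ denotes the largest rank of a free
quotient of it, the \emph{$F$-signature} is $s(A_M)=\lim_e a_e/p^{ed}$.

The following inequality is the part of the transformation rule of \cite{CST,CR} that
we need. We prove it directly, by their lifting argument and a length estimate as in
\cite{Tucker}. The proof bounds the upper limit, so it does not rely on the existence of
the limit.

\begin{proposition}\label{prop:signature}
If $\cB$ is a crepant $\cO_X$-algebra of rank $r$, then $r\cdot s(A_M)\le1$.
\end{proposition}
\begin{proof}
Let $B=\bigoplus_{m\in\mathbb Z}H^0(X,\cB\otimes\cL^m)$. The sheaf $\cB$ is a dual, hence
torsion-free, so it embeds in $(\cL^c)^{\oplus r}$ for some $c$. This gives an exact
sequence of $A$-modules
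\[
0\to B\to A^{\oplus r}\to Q\to0
\]
with $Q$ torsion. The map $T$ induces a map $T\colon B\to A$ of degree zero. Homogeneous
$A$-linear maps $B\to A$ of degree $m$ correspond to maps $\cB\to\cL^m$, so $T$ freely
generates the $B$-module $\Hom_A(B,A)$. The finite graded $\kappa$-algebra $B/MB$ has
degree-zero part $\kappa$, and its homogeneous elements of nonzero degree are nilpotent. So
$B_M$ is local, and its residue map is $T$ modulo $M$.

Consider the composite $F^e_*B_M\to(F^e_*A_M)^{\oplus r}\twoheadrightarrow A_M^{\oplus ra_e}$.
Its cokernel is a quotient of $F^e_*Q_M$, which is generated by
$\mu_e=\operatorname{length}(Q/M^{[p^e]}Q)$ elements. If $M$ has $\nu$ generators, then
$M^{[p^e]}\supseteq M^{\nu p^e}$. As $\dim Q_M<d$, we get $\mu_e=O(p^{e(d-1)})$.

Projecting to suitable coordinates and using Nakayama's lemma, we obtain a surjection
$\phi\colon F^e_*B_M\to A_M^{\oplus b}$ with $b\ge ra_e-\mu_e$. As in
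Lemma~\ref{lem:lift}, write $\phi=T^{\oplus b}\circ\psi$ with
$\psi\colon F^e_*B_M\to B_M^{\oplus b}$ linear over $B_M$. Then $\psi$ is surjective modulo
the maximal ideal of $B_M$, hence surjective. Comparing ranks gives
$ra_e-\mu_e\le b\le p^{ed}$. Divide by $p^{ed}$ and let $e\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
We may assume $\dim X>0$. By \S\ref{sec:nori}, $X$ carries a crepant algebra of rank
$|\piN(U,x)|$. Its base change to $\bar k$ is crepant, so Proposition~\ref{prop:signature}
gives the result once we know that $X_{\bar k}$ is integral.

The variety $X$ is normal and geometrically connected, hence geometrically irreducible.
Nonzero constants are $1$-split, so by Lemma~\ref{lem:linear}(i) the evaluation map
$H^0(X,F_*\cO_X)\otimes_k\cO_X\to F_*\cO_X$ has a retraction. This map is thus an injective
ring homomorphism from $k^{1/p}\otimes_k\cO_X$ to a sheaf of reduced rings. Hence $X$ is
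geometrically reduced.
\end{proof}

\section{Towers of quasi-torsor covers}\label{sec:towers}

A Noetherian scheme $X$ is a \emph{splinter} if the section $1$ of $f_*\cO_Z$ is split for
every finite surjective morphism $f\colon Z\to X$. Splinters are normal; see e.g.\
\cite[\S3]{KV}. A projective pair $(X,\Delta)$ is \emph{log Fano} if it is klt and
$-(K_X+\Delta)$ is ample.

For mixed characteristic we need Xu's theorem \cite{Xu}. We derive it from
\eqref{eq:bound} by the prime-counting method of Bhatt--Gabber--Olsson \cite{BGO}, who
treat the local case using a bound of Tucker obtained from the $F$-signature. We quote two
results on reduction modulo a prime $\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Thm.~5.1]{SS} Spread out a log Fano pair of characteristic zero over an
integral scheme of finite type over $\mathbb Z$. At the closed points of a dense open
subset, the geometric fibers $(X,\Delta)$ are globally $F$-regular pairs. In particular,
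in residue characteristic $\ell$, $X$ is globally $F$-regular and the canonical section of
$\cO_X(\lceil(\ell^e-1)\Delta\rceil)$ is $e$-split for some $e\ge1$.
\item \cite[Exp.~XIII, \S2]{SGA1} Remove a relative normal crossings divisor from a smooth
proper family with geometrically connected fibers over an integral Noetherian base. Then
the \'etale fundamental groups of the geometric generic fiber and of a geometric fiber of
characteristic $\ell$ have the same finite quotients of order prime to $\ell$.
\end{enumerate}

\begin{lemma}[Xu]\label{lem:xu}
If $(X,\Delta)$ is log Fano over an algebraically closed field of characteristic zero, then
$\pet(X^{\reg})$ is finite.
\end{lemma}
\begin{proof}
Let $U=X^{\reg}$ and $n=\dim X$, which we may assume positive. Choose a very ample sheaf
$\cO_X(1)$ and a normal crossings compactification of $U$. Spread out all these data over
an integral scheme $S$ of finite type over $\mathbb Z$. After shrinking $S$, (b) applies,
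each geometric fiber $X_s$ is a normal variety in which $U_s$ is big, and the pairs
$(X_s,\Delta_s)$ of characteristic zero are log Fano. We may also assume that the divisors
$D_\xi\in|\cO_{X_s}(2n+2)|$ are parametrized by the points $\xi$ of a projective bundle
$P\to S$.

If $\xi\in P$ has characteristic zero, then $(X_\xi,\Delta_\xi+tD_\xi)$ is log Fano for
some rational $t>0$. Let $P(\xi)$ be a dense open subset of the closure of $\xi$ on which
(a) holds for this pair, and on which all positive residue characteristics $\ell$ satisfy
$t(\ell-1)\ge1$. Let $\zeta$ be an $\overline{\mathbb F}_\ell$-point of $P(\xi)$, and let
$c$ be an equation of $D_\zeta$. Since $t(\ell^e-1)\ge\ell^{e-1}$, the section
$c^{\ell^{e-1}}$ is $e$-split for some $e$. Composing its splitting with the
$\ell^{e-1}$-th power map shows that $c$ is $1$-split.

By Noetherian induction, finitely many of the sets $P(\xi)$ cover $P_{\mathbb Q}$. The rest
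of $P$ is constructible, so it lies over finitely many primes. Hence there is an integer
$N\ge1$ such that, for every prime $\ell\nmid N$, some fiber $X_s$ over
$\overline{\mathbb F}_\ell$ satisfies the hypotheses of Theorem~\ref{thm:B} with $e=1$.

Let $G$ be a finite quotient of $\pet(U)$. If $\ell\nmid N|G|$, then by (b) $G$ is a
quotient of $\pet(U_s)$, hence of $\piN(U_s)$, and \eqref{eq:bound} gives $|G|\le\ell^n$.
So every prime below $|G|^{1/n}$ divides $N|G|$. By Chebyshev's estimate, the product of
the primes below $y$ grows exponentially in $y$. Therefore $|G|$ is bounded.
\end{proof}

\begin{theorem}\label{thm:towers}
Let $R$ be a Noetherian domain with fraction field $K$, and let $X$ be an integral scheme,
projective over $R=H^0(X,\cO_X)$. Assume that either
\begin{enumerate}
\item[\textup{(p)}] $X$ is globally $F$-regular, or
\item[\textup{(0)}] $K$ has characteristic zero, $X$ is a splinter, and $X_{\bar k'}$
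underlies a log Fano pair, where $\bar k'$ is an algebraic closure of $K$.
\end{enumerate}
Let $Y_0=X$, and let $f_i\colon Y_{i+1}\to Y_i$, $i\ge0$, be finite surjective morphisms.
Suppose that each $Y_i$ is $S_2$, that its irreducible components dominate $X$, and that
$H^0(Y_i,\cO_{Y_i})=R$. Suppose also that, over a big open of $Y_i$, the morphism $f_i$ is
a torsor under a finite locally free $R$-group scheme $G_i$.

Then the $Y_i$ are integral splinters, the $G_i$ are linearly reductive, and
$\deg(Y_i\to X)$ is bounded in terms of $X$ alone. In particular, all but finitely many
$f_i$ are isomorphisms.
\end{theorem}
\begin{proof}
In both cases $X$ is a splinter, by Lemma~\ref{lem:retraction} in case (p). Suppose that
$Y_i$ is an integral splinter, hence normal. The sheaf $f_{i*}\cO_{Y_{i+1}}$ is
torsion-free and, by going-down, $S_2$. So it is reflexive, and it has a retraction onto
$\cO_{Y_i}$. As in \S\ref{sec:nori}, Proposition~\ref{prop:torsor} shows that $G_i$ is
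linearly reductive and that $f_{i*}\cO_{Y_{i+1}}$ is crepant.

Let $Z\to Y_{i+1}$ be finite and surjective. The section $1$ of the pushforward of $\cO_Z$
is split on $Y_i$, hence on $Y_{i+1}$ by Lemma~\ref{lem:lift}. So $Y_{i+1}$ is a splinter.
It is normal and connected, hence integral, and the induction continues.

By Lemma~\ref{lem:lift}, composing the retractions makes the pushforward of $\cO_{Y_i}$ to
$X$ a crepant algebra. In case (p), its restriction to the globally $F$-regular $K$-variety
$X_K$ is crepant, and Theorem~\ref{thm:B} bounds its rank. In case (0), the group schemes
$G_{i,K}$ are \'etale. The geometric generic fiber of $Y_i$ is then a normal connected
cover of $X_{\bar k'}$ which is \'etale in codimension one. By purity it is \'etale over
the regular locus, and Lemma~\ref{lem:xu} bounds its degree. In both cases $f_i$ is
birational for $i\gg0$, hence an isomorphism because $Y_i$ is normal.
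\end{proof}

\begin{remark}
Theorem~\ref{thm:towers} contains \cite[Thm.~C]{Vial}. Indeed, the mixed characteristic
hypothesis there provides a globally $+$-regular pair $(X,\Delta)$ with $-(K_X+\Delta)$
ample. Then $X$ is a splinter and the pair is klt \cite[Prop.~6.10]{BMP}, so (0) holds.
The bound by the $F$-signature in \cite[Thm.~7.4(i)]{Vial} follows from
Proposition~\ref{prop:signature}, since the numbers $a_e$ do not change under completion.
We do not recover the bound by the perfectoid signature in \cite[Thm.~7.4(ii)]{Vial}. That
bound involves parameters chosen in terms of the tower, whereas ours depends only on $X$.
\end{remark}

\end{document}
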